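\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{A short proof of the polynomial bound\\ for minimal generating sets of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m(G)$ be the largest size of a minimal generating set of a finite group $G$, and let $\delta(G)$ be the sum, over all primes $p$, of the least number of generators of a Sylow $p$-subgroup. Harper proved that $m(G)\le 10^{10}\delta(G)^{10}$. We give a short proof that $m(G)\le 10^{6}\delta(G)^{8}$. A few lines of linear algebra replace the theory of maximal subgroups and base sizes of groups of Lie type. A supplementary argument lowers the exponent to $4+\varepsilon$.
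\end{abstract}

\section{Introduction}

A generating set of a finite group $G$ is \emph{minimal} if no proper subset generates $G$. Let $d(G)$ and $m(G)$ be the smallest and largest sizes of such a set. Write $d_p(G)=d(P)$ for a Sylow $p$-subgroup $P$ of $G$, and $\delta(G)=\sum_p d_p(G)$. Let $\pi(G)$ be the set of primes dividing $|G|$.

\paragraph{Previous results.}
Dennis conjectured that $m(G)\le\delta(G)$. Lucchini, Moscatiello and Spiga \cite{LMS} showed that this is true for soluble groups and false for large symmetric groups. They conjectured that $m(G)\le a\,\delta(G)^b$ for absolute constants $a,b$. Building on work of Lucchini \cite{L1,L2}, they reduced this to a statement about almost simple groups. The main theorem of Harper \cite[Theorem~1]{H} proves the conjecture with $a=10^{10}$ and $b=10$. To our knowledge, this is the best bound and the only proof so far.

Harper's proof uses the theorems of Aschbacher and Liebeck--Seitz on maximal subgroups of groups of Lie type, a count of the conjugacy classes of these subgroups, and representation theory in defining and cross characteristic. It also uses the Gill--Liebeck bound on irredundant bases \cite{GL}, Whiston's theorem on symmetric groups \cite{W}, and the reduction in \cite{LMS}.

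\paragraph{What is new.}
We prove the following without any of those results.

\begin{theorem}\label{main}
Every finite group $G$ satisfies $m(G)\le 10^6\,\delta(G)^8$.
\end{theorem}

The key step is Lemma~\ref{linear}. Every generating set of a nonabelian simple group $S\le\GL_r(F)$ has a subset $Y$ of size at most $r^4$ such that each nontrivial subgroup containing $Y$ lies between $T^k$ and $\Aut(T^k)$ for some nonabelian simple group $T$. There are few possibilities for $(T,k)$, so chains of such subgroups are short by Lagrange's theorem. This bounds $m(S)$.

Section~\ref{s:reduction} gives a complete reduction from arbitrary groups to simple groups, with no almost simple case to consider. Section~\ref{s:extra}, which is not needed for Theorem~\ref{main}, improves the exponent to $4+\varepsilon$. We do not reprove Harper's intermediate results on groups of Lie type \cite[Theorems~2 and~3]{H}, since our argument bypasses them.

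\paragraph{Sources of ideas.}
That the invariant subspaces of $V\otimes V^*$ constrain the normal subgroups of a linear group is familiar from work on Larsen's conjecture \cite{GT}. Counts like that in Lemma~\ref{count}, by way of Zsigmondy's theorem, appear in Cameron and Maslova \cite{CM}. Section~\ref{s:reduction} streamlines ideas from \cite{L1,L2,LMS}. In particular, Tate's theorem and the orbits of Sylow subgroups on block systems are used in \cite{LMS}. We apply Tate's theorem once for each orbit, which removes the case analysis in \cite[Section~2]{LMS}.

\paragraph{Quoted results.}
Besides textbook facts, including Burnside's theorem that $|\pi(S)|\ge3$ for a nonabelian simple group $S$, we use three results.

\medskip\noindent
\textbf{Zsigmondy's theorem} \cite{Z}. Fix a prime $p$. For all but at most two integers $e\ge1$, there is a prime modulo which $p$ has multiplicative order exactly $e$.

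\medskip\noindent
\textbf{Tate's theorem} \cite{T}, \cite[IV.4.7]{Hu}. Let $N\trianglelefteq G$ and let $P$ be a Sylow $p$-subgroup of $G$. If $P\cap N$ lies in the Frattini subgroup $\Phi(P)$, then $N$ has a normal $p$-complement.

\medskip\noindent
\textbf{The list of finite simple groups.} Like Harper's proof, ours depends on the classification. We need only the following data on orders, outer automorphisms and defining representations; see \cite[Section~5.1]{KL} and \cite{C}. A nonabelian finite simple group $T$ is one of the following.
\begin{itemize}
\item An alternating group $A_n$ with $n\ge5$. Here $|\Out T|\le4$.
\item One of $27$ sporadic groups, counting the Tits group. Here $|T|<2^{180}$ and $|\Out T|\le2$.
\item An exceptional group of Lie type. There are ten families, each indexed by a prime power $q=p^f$. Here $|\Out T|=cf$ for an integer $c\le6$, and the action on the Lie algebra embeds $T$ in $\GL_{248}(\Fp)$.
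\item A classical group. There are six families, each indexed by a dimension $n$ and a prime power $q=p^f$. Here $|\Out T|=cf$ for an integer $c\le3n$, and $q^{2i}-1$ divides $|T|$ for $1\le i<n/2$. Also $T$ is an irreducible subgroup of $\PGL_n(\Fp)$, so conjugation on matrices embeds it in $\GL_{n^2}(\Fp)$.
\end{itemize}
In the last two cases $p(q-1)$ divides $|T|$. For Suzuki and Ree groups our convention is that $q$ is an odd power of $2$ or $3$.

\paragraph{Two observations.}
Every generating set of $G$ contains a generating subset of size at most $m(G)$. If $X$ is a minimal generating set and $Y\subseteq X$, then adjoining the other elements of $X$ one at a time gives a strictly increasing chain
\begin{equation}\label{chain}
\gen Y=H_0<H_1<\dots<H_t=G,\qquad t=|X|-|Y|.
\end{equation}
In particular $m(G)\le\log_2|G|$. We write $\Omega(n)$ for the number of prime factors of $n$, counted with multiplicity.

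\section{Simple groups}

\begin{lemma}\label{linear}
Let $F$ be a field and let $S\le\GL_r(F)$ be a nonabelian finite simple group with generating set $X$. There is $Y\subseteq X$ with $|Y|\le r^4$ such that $C_S(N)=1$ for every nontrivial subgroup $N\le S$ normalised by $Y$.
\end{lemma}

\begin{proof}
Let $M$ be the space of $r\times r$ matrices over $F$, and let $c_x\in\End_F(M)$ be conjugation by $x$. Since $\dim\End_F(M)=r^4$, there is $Y\subseteq X$ with $|Y|\le r^4$ such that every $c_x$ with $x\in X$ is a linear combination of the $c_y$ with $y\in Y$. So every $Y$-invariant subspace of $M$ is $S$-invariant.

Apply this to the linear span of $N$. It follows that this span contains every $S$-conjugate of $N$. An element of $C_S(N)$ therefore commutes with all these conjugates. They generate $S$, and $Z(S)=1$.
\end{proof}

\begin{lemma}\label{count}
Let $\pi$ be a set of $w\ge3$ primes, and let $\mathcal T$ be the set of nonabelian finite simple groups $T$ with $\pi(T)\subseteq\pi$, up to isomorphism. Then:
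\begin{enumerate}
\item[(a)] $|\mathcal T|\le60w^3$;
\item[(b)] $\Omega(|\Out T|)\le4w$ for every $T\in\mathcal T$;
\item[(c)] every nonsporadic $T\in\mathcal T$ embeds in $\GL_{28w^2}(F)$ for some field $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $A_n\in\mathcal T$. We use Chebyshev's argument. Every prime power dividing $\binom n{\lfloor n/2\rfloor}$ is at most $n$, so
\[
2^n/n^2\le\binom n{\lfloor n/2\rfloor}\le n^w .
\]
Thus $n\le(w+2)\log_2n$. Since $\log_2n\le\sqrt n$ for $n\ge16$, and $(w+2)^2>16$, we get $n\le(w+2)^2\le3w^2$. The permutation representation gives (c) for $A_n$. Part (b) is clear for alternating and sporadic groups.

For $p\in\pi$, let $E_p$ be the set of integers $e\ge1$ such that all prime divisors of $p^e-1$ lie in $\pi$. By Zsigmondy's theorem, $|E_p|\le w+2\le2w$.

Suppose that $T\in\mathcal T$ is of Lie type, with $q=p^f$. Then $p\in\pi$, and every divisor of $f$ lies in $E_p$. So $\Omega(f)\le2w$, and there are at most $2w^2$ possibilities for $q$. If $T$ is classical, then $E_p$ contains $f$ and the numbers $2if$ for $1\le i<n/2$. These are $\lceil n/2\rceil$ distinct numbers, so $n\le4w$.

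Part (c) now follows from $\max(248,16w^2)\le28w^2$. Part (b) follows because $|\Out T|=cf$ with $c\le12w\le2^{2w}$. Finally,
\[
|\mathcal T|\le27+3w^2+(10+6\cdot4w)\cdot2w^2\le60w^3.\qedhere
\]
\end{proof}

\begin{proposition}\label{simple}
Every nonabelian finite simple group $S$ satisfies $m(S)\le10^6\,|\pi(S)|^8$.
\end{proposition}

\begin{proof}
If $S$ is sporadic, then $m(S)\le\log_2|S|<180$. Otherwise apply Lemma~\ref{count} with $\pi=\pi(S)$ and $w=|\pi|$, and regard $S$ as a subgroup of $\GL_r(F)$ with $r=28w^2$. Let $X$ be a minimal generating set of $S$, choose $Y$ by Lemma~\ref{linear}, and form the chain \eqref{chain}.

For $1\le i\le t$, choose a minimal normal subgroup $N_i$ of $H_i$. By Lemma~\ref{linear}, $C_S(N_i)=1$. Hence $N_i\cong T^k$ for some $T\in\mathcal T$ and $k\ge1$, and $H_i/N_i$ embeds in $\Out(T^k)\cong\Out(T)\wr\Sym(k)$. Call $(T,k)$ the \emph{type} of $i$.

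Take a prime $\ell\in\pi(T)$ other than the characteristic of $F$. Then $N_i$ contains an elementary abelian group of order $\ell^k$. This group is diagonalisable over $\overline F$, so $k\le r$. Thus there are at most $60w^3r$ types.

As $i$ increases through the indices of one type $(T,k)$, each of the integers $|H_i|/|T|^k$ properly divides the next, and all of them divide $|\Out T|^k\,k!$. So the number of indices of this type is at most
\[
1+\Omega\bigl(|\Out T|^k\,k!\bigr)\le1+4wr+r\log_2r\le8wr,
\]
where we used $r\le2^{3w}$. Therefore
\begin{equation}\label{total}
|X|=|Y|+t\le r^4+480\,w^4r^2 .
\end{equation}
With $r=28w^2$, the right side is $(614656+376320)\,w^8<10^6w^8$.
\end{proof}

\section{Arbitrary finite groups}\label{s:reduction}

This section does not use the classification. Let $N\trianglelefteq G$ and let $P$ be a Sylow $p$-subgroup of $G$. By Burnside's basis theorem,
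\begin{equation}\label{basis}
d_p(G)\ge d_p(G/N),\quad\text{with equality if and only if }P\cap N\le\Phi(P).
\end{equation}

\begin{lemma}\label{orbits}
Suppose that $N$ is a direct product of nonabelian simple groups, each of order divisible by $p$, and that $P$ has $s$ orbits on these factors. Then $d_p(G)\ge d_p(G/N)+s$.
\end{lemma}

\begin{proof}
Replacing $G$ by $PN$ changes neither side, so assume that $G=PN$. The product $N_j$ of the factors in the first $j$ orbits is then normal in $G$, with $N_0=1$ and $N_s=N$. The group $N_j/N_{j-1}$ has no normal $p$-complement. So Tate's theorem and \eqref{basis} give $d_p(G/N_{j-1})>d_p(G/N_j)$ for $1\le j\le s$.
\end{proof}

\begin{proposition}\label{reduction}
Let $a,b\ge1$. If $m(S)\le a\,|\pi(S)|^b$ for every nonabelian finite simple group $S$, then $m(G)\le a\,\delta(G)^b$ for every finite group $G$.
\end{proposition}

\begin{proof}
We use induction on $|G|$; both sides vanish for $G=1$. Let $N$ be a minimal normal subgroup of $G$, and put $\Delta=\delta(G)-\delta(G/N)\ge0$. Since $\delta(G/N)^b+\Delta^b\le\delta(G)^b$, it suffices to prove that
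\begin{equation}\label{goal}
m(G)\le m(G/N)+a\Delta^b.
\end{equation}
Let $X$ be a minimal generating set of size $m(G)$. Choose $X_0\subseteq X$ with $|X_0|\le m(G/N)$ such that $H=\gen{X_0}$ satisfies $HN=G$. If $H=G$, then $X=X_0$ and \eqref{goal} holds. So assume that $H<G$.

\medskip\noindent
\emph{Case 1: $N$ is an abelian $p$-group.}
If $H\le L<G$, then $L\cap N$ is a proper subgroup of $N$ that is normal in $LN=G$, so it is trivial. Hence $H$ is a complement to $N$ and a maximal subgroup of $G$, and so $|X|=|X_0|+1$. If $Q$ is a Sylow $p$-subgroup of $H$, then $P=QN$ is one of $G$. Since $Q<P$, we have $N\not\le\Phi(P)$. So $\Delta\ge1$ by \eqref{basis}, and \eqref{goal} follows.

\medskip\noindent
\emph{Case 2: $N=S_1\times\dots\times S_k$, with each $S_i$ isomorphic to a nonabelian simple group $S$.}
Put $w=|\pi(S)|$ and let $\rho_i\colon N\to S_i$ be the projections. Note that $H$ permutes the $S_i$ transitively.

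\smallskip
\emph{Step 1: at most $m(S)$ more generators make the projections surjective.}
For $x\in X$, put $N_x=\gen{H,x}\cap N$, so that $\gen{H,x}=HN_x$. The group $D=\gen{N_x:x\in X}$ is normalised by $H$, contains $H\cap N$, and satisfies $HD=G$. Hence $N=(H\cap N)D=D$. So the subgroups $\rho_1(N_x)$ generate $S_1$, and at most $m(S)$ of them suffice. Adjoining the corresponding elements $x$ to $X_0$ gives $Y\subseteq X$ with
\[
|Y|\le m(G/N)+m(S),\qquad \rho_1(\gen Y\cap N)=S_1 .
\]
Form the chain \eqref{chain} and put $D_j=H_j\cap N$. Since $H_j=HD_j$, we have $D_0<\dots<D_t=N$. Each $D_j$ is normalised by $H$, so it projects onto every $S_i$.

\smallskip
\emph{Step 2: each remaining generator refines a block system.}
Define a partition $\Pi_j$ of $\{S_1,\dots,S_k\}$ by putting $S_i$ and $S_{i'}$ in the same block when $C_{D_j}(S_i)=C_{D_j}(S_{i'})$. This partition is invariant under $HN=G$. Also $\Pi_{j+1}$ refines $\Pi_j$, and $\Pi_t$ consists of singletons.

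The group $C_{D_j}(S_i)$ is the kernel of $\rho_i$ on $D_j$. So these centralisers form $|\Pi_j|$ distinct normal subgroups of $D_j$, each with quotient $S$, and their intersection is trivial. It follows that $D_j\cong S^{|\Pi_j|}$. (This standard fact is proved by intersecting the kernels one at a time: $S^c$ has only $c$ maximal normal subgroups, so the intersection of $c$ of the kernels lies in no other one.) Hence $\Pi_{j+1}$ strictly refines $\Pi_j$. By transitivity, every block of $\Pi_j$ splits into the same number $e_j>1$ of blocks of $\Pi_{j+1}$.

\smallskip
\emph{Step 3: $\Delta\ge w+t$.}
For each $p\in\pi(S)$, fix a Sylow $p$-subgroup of $G$, and let $o_p(j)$ be its number of orbits on $\Pi_j$. The natural map $\Pi_{j+1}\to\Pi_j$ is equivariant and surjective, so $o_p(j+1)\ge o_p(j)$. If equality holds, then the preimage of an orbit $O$ is a single orbit, of size $e_j|O|$, and so $e_j$ is a power of $p$. For each $j$ this happens for at most one $p$. As $w\ge2$, the sum $\sum_{p\in\pi(S)}o_p(j)$ strictly increases with $j$. It is at least $w$ when $j=0$. Thus Lemma~\ref{orbits} and \eqref{basis} give
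\[
\Delta\ge\sum_{p\in\pi(S)}o_p(t)\ge w+t .
\]
Since $m(G)=|Y|+t$, we conclude that
\[
m(G)-m(G/N)\le m(S)+t\le aw^b+t\le a(w+t)^b\le a\Delta^b.\qedhere
\]
\end{proof}

Propositions~\ref{simple} and~\ref{reduction} together prove Theorem~\ref{main}.

\section{Supplement: a smaller exponent}\label{s:extra}

Working projectively with the classical groups nearly halves the exponent.

\begin{theorem}
For every $\varepsilon>0$ there is a constant $a_\varepsilon$ such that $m(G)\le a_\varepsilon\,\delta(G)^{4+\varepsilon}$ for every finite group $G$.
\end{theorem}

\begin{proof}
By Proposition~\ref{reduction}, it suffices to prove that $m(S)=O(w^4\log^2w)$ for nonabelian simple $S$, where $w=|\pi(S)|$. Sporadic groups can be ignored. The proof of Lemma~\ref{count} gives $m(A_n)\le\log_2n!\le n^2\le9w^4$. For exceptional groups, the proof of \eqref{total} applies with $r=248$ and gives $m(S)=O(w^4)$.

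So let $S$ be classical. Then $S$ is an irreducible subgroup of $\PGL_n(F)$, where $F=\Fp$ and $n\le4w$. Write $\hat U$ for the full preimage in $\GL_n(F)$ of a subgroup $U\le S$, and $\hat g$ for a lift of $g\in S$. Let $X$ be a minimal generating set of $S$. The group $S$ acts by conjugation on the space of $n\times n$ matrices. As in Lemma~\ref{linear}, choose $Y\subseteq X$ with $|Y|\le n^4$ such that every $Y$-invariant subspace is $S$-invariant. Form the chain \eqref{chain}, and let $N$ be a minimal normal subgroup of $H_i$, where $i\ge1$.

The span of $\hat N$ is an $S$-invariant subalgebra, so it contains the normal closure $\hat S$ of $\hat N$. Thus $\hat N$ is irreducible on $F^n$. For $g\in C_S(N)$ and $u\in N$, define a scalar $\chi_g(u)$ by
\[
\hat u^{-1}\hat g\,\hat u=\chi_g(u)\,\hat g .
\]
It is independent of the lifts and multiplicative in each variable. By Schur's lemma, $g\mapsto\chi_g$ embeds $C_S(N)$ in $\Hom(N,F^\times)$.

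Suppose that $N$ is abelian. Then $|\Hom(N,F^\times)|\le|N|$, so $C_S(N)=N$. The matrices $\hat g$ for $g\in N$ are common eigenvectors for $N$ with distinct characters. They are therefore linearly independent, and $|N|\le n^2$. Hence
\[
2^i\le|H_i|\le|N|\,|\Aut N|\le|N|^{1+\log_2|N|},
\]
and so $i=O(\log^2w)$.

Otherwise $N=T_1\times\dots\times T_k\cong T^k$ with $T$ nonabelian simple. Then $\Hom(N,F^\times)=1$, so $C_S(N)=1$. Likewise the groups $\hat T_j$ commute with one another, because their commutators define homomorphisms from the perfect groups $T_j$ to $F^\times$. The irreducible module $F^n$ is therefore a tensor product of irreducible modules for $\hat T_1,\dots,\hat T_k$. Each has dimension at least $2$, since no $\hat T_j$ is scalar. So $k\le\log_2n$. The count in Proposition~\ref{simple} now gives $O(w^3\log w)$ types $(T,k)$, each occurring for $O(w\log w)$ indices.

Altogether $|X|\le n^4+t=O(w^4\log^2w)$.
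\end{proof}

\end{document}
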